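# Attainable isoline dimensions and structure functions of passive scalars in two-dimensional flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a passive scalar with a mean gradient in two-dimensional incompressible flows whose velocity increments scale as $r^h$, $0<h<1$. Geometric measure theory suggests the isoline dimension $(3+h)/2$, which is $5/3$ for Kolmogorov scaling. We determine what can actually occur when the scalar fluctuations are bounded and the dissipation remains of order one as the diffusivity vanishes. A function $\zeta_p$, $p\ge1$, gives the scalar scaling exponents down to the Corrsin scale in some such flow if and only if it is concave and nondecreasing, $\zeta_p/p$ is nonincreasing, and $\zeta_2=1-h$. For $h=1/3$ the value $5/3$ of $2-\zeta_1$ is thus replaced by the sharp interval $[4/3,5/3]$. Each interior value occurs as the Hausdorff dimension of every isoline of the limiting scalar at every time. If the scaling range ends above the Corrsin scale, all larger dimensions below 2 occur as well. The proofs construct exact time-periodic solutions for every small diffusivity.

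## I. INTRODUCTION

A turbulent flow folds the contours of a dye or a temperature field into long, irregular curves. Molecular mixing and chemical reactions take place across these curves, so their geometry matters in the atmosphere and in laboratory flows in thin layers. It is natural to ask how much of this geometry is fixed by the scaling of the velocity.

Constantin, Procaccia and Sreenivasan [1,2] approached the question by bounding the area of the scalar graph, and Grossmann and Lohse [3] resolved the bound in scale. For two dimensions, Eckhardt and Schumacher [4] obtained

$$
\delta\le 1+\frac{d}{d\ln\tilde r}\ln\sqrt{1+\alpha\,Pr\,\tilde r^2+\sqrt3\,Pr\,\tilde r\,\tilde D_\parallel^{1/2}}\;. \tag{1}
$$

Here $\delta$ is the isoline dimension, $\tilde D_\parallel$ the longitudinal velocity structure function, $Pr$ the Prandtl number and $\alpha$ a measure of the driving. They identified $\delta$ with $2-\zeta_1$, where $\zeta_1$ is the first-order scalar exponent, and assumed equality in (1). For $\tilde D_\parallel\sim r^{2h}$ this gives $\delta=(3+h)/2$.

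The flux argument of Sreenivasan, Ramshankar and Meneveau [5] suggests $1+h$ instead. Constantin and Procaccia [6] derived the conditional lower bound $1+h+\sigma$ for a scalar with Hölder exponent $\sigma$. Necessary conditions on the exponents were studied in [7–9].

Much is now known about flows that dissipate anomalously [10–15]. Burczak, Székelyhidi and Wu [13] combine anomalous dissipation along a sequence of diffusivities with uniform $C^\sigma$ bounds, for $h<1/3$ and $h+2\sigma<1$. Hess-Childs and Rowan [14] prove spatial intermittency, and the sharpness of intermittent Obukhov–Corrsin bounds in certain parameter ranges. There are also recent results on higher moments in particular random models [16,17].

The inverse problem of prescribing all exponents has been treated for functions without dynamics [18] and for distributions of increments at single scales [19]. To our knowledge it has not been solved for the advection–diffusion equation, and the range of isoline dimensions has not been determined. We do both here.

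The model is

$$
\partial_t\theta+\mathbf u\cdot\nabla\theta=\kappa\nabla^2\theta,\qquad\nabla\cdot\mathbf u=0 . \tag{2}
$$

The fields $\mathbf u$ and $\theta-x$ are periodic in time and have period 60 in $x$ and $y$, a value chosen for convenience. The only driving is the unit mean gradient. By the energy identity, any other solution with the same velocity and mean gradient approaches $\theta$ up to a constant. Random translations and rotations turn a periodic solution into a stationary, homogeneous and isotropic ensemble.

Let $\Delta_r$ denote the increment over a vector of length $r$. Let $\langle\cdot\rangle$ denote the average over space, time and the direction of that vector. We set

$$
D_p(r)=\langle|\Delta_r\theta|^p\rangle,\qquad \epsilon_\theta=\kappa\langle|\nabla\theta|^2\rangle,\qquad \eta=\kappa^{1/(1+h)} .
$$

The length $\eta$ is the Corrsin scale. We write $D_p(r,t)$ when the time average is omitted, and $\mathcal N(r)$ for the least number of discs of radius $r$ that cover one period of an isoline.

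An *$h$-family* consists of classical periodic solutions of (2), one for each small $\kappa$, that satisfy

$$
\begin{gathered}
|\mathbf u|\le U,\quad|\Delta_r\mathbf u|\le Ur^h,\quad|\nabla\mathbf u|\le U\eta^{h-1},\quad
\langle|\Delta_r\mathbf u|\rangle\ge r^h/U\ \ (\eta\le r\le1),\\
|\theta-x|\le U,\qquad 1/U\le\epsilon_\theta\le U,
\end{gathered} \tag{3}
$$

with $U$ independent of $\kappa$. The velocity structure function of order $p\ge1$ is then comparable to $r^{ph}$ on $[\eta,1]$. The family *has exponents $\zeta_p$* if for all $p\ge1$ and $\varepsilon>0$ there is a $C$, independent of $\kappa$, such that

$$
C^{-1}r^{\zeta_p+\varepsilon}\le D_p(r)\le Cr^{\zeta_p-\varepsilon}\qquad(\eta\le r\le 1). \tag{4}
$$

Section II recalls the necessary conditions and constructs the solutions. Section III derives the isoline dimensions and the classification of exponents. Section IV discusses the consequences for (1) and for measurements.

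## II. BASIC CONCEPTS

### A. Bounds on the structure functions

The bounds of this subsection are known in substance [2,7,10]. Averaging the equation for $(\Delta_r\theta)^2$ and integrating over a disc of separations gives Yaglom's relation [20],

$$
\langle\Delta_ru_\parallel\,(\Delta_r\theta)^2\rangle=2\kappa D_2'(r)-2\epsilon_\theta r .
$$

The Cauchy–Schwarz inequality gives $|D_2'|\le(2\epsilon_\theta D_2/\kappa)^{1/2}$, and hence $2\kappa D_2'\le\epsilon_\theta r+2\kappa D_2/r$. It follows that

$$
\frac{\epsilon_\theta r^2}{2\kappa+Ur^{1+h}}\le D_2(r)\le\frac{\epsilon_\theta r^2}{2\kappa}.
$$

At $r=\eta$ both sides are of order $\eta^{1-h}$. With Hölder's inequality and the bound on $\theta-x$, this shows that the exponents of an $h$-family satisfy

$$
\zeta_p\ \text{is concave and nondecreasing},\qquad \zeta_p/p\ \text{is nonincreasing},\qquad\zeta_2=1-h. \tag{5}
$$

In particular,

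$$
1+h\le2-\zeta_1\le(3+h)/2. \tag{6}
$$

### B. The flow that belongs to a given scalar

We prescribe $\theta$ and solve for $\mathbf u=(\psi_y,-\psi_x)$. Suppose that $\theta\in C^4$ has no critical points and that each isoline runs from $y=-30$ to $y=30$. Then (2) is equivalent to

$$
\frac{d\psi}{ds}=\frac{\kappa\nabla^2\theta-\theta_t}{|\nabla\theta|} \tag{7}
$$

along the isolines, oriented by $(-\theta_y,\theta_x)$. Starting from $\psi=0$ at the bottom, this defines a $C^2$ stream function.

Where the isoline $\theta=c$ is a graph $x=X(c,y,t)$ with $X_c>0$, Eq. (7) reads

$$
\frac{d\psi}{dy}=X_t+\kappa\,\partial_c\frac{1+X_y^2}{X_c}-\kappa X_{yy}. \tag{8}
$$

We call

$$
F(c,t)=\int\Big(\frac{1+X_y^2}{X_c}-1\Big)\,dy
$$

the *excess flux*. It is $\int|\nabla\theta|\,ds$ minus its value for $\theta=x$. Integrated over $y$, Eq. (8) is the familiar balance between enclosed area and diffusive flux [21,22]. The task is to make this balance close exactly, and so locally that $\mathbf u$ stays bounded in $C^h$.

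### C. A hierarchy of cells

We use nested cells, as in quasi-self-similar mixing [23] and the $\beta$-model [24]. Generation $n=1,\dots,N$ has a length ratio $\ell_n$, integers $M_n$ and $R_n$, and a real branching number $P_n$. There are also strengths $\Gamma_0,\dots,\Gamma_N$. With a large absolute constant $K$ we require

$$
M_n\ge K,\quad 4\le R_n\le\frac1{\ell_n},\quad\frac2{\ell_n}\le P_n\le\frac1{KM_n\ell_n^2},\quad \frac K{\ell_n^{2}}\le\Gamma_{n-1}\le\Gamma_n\le4\Gamma_{n-1}. \tag{9}
$$

The units of length, scalar and time in generation $n$ are

$$
r_n=\prod_{j\le n}\ell_j,\qquad a_n=\prod_{j\le n}M_j^{-1},\qquad\tau_n=\prod_{j\le n}R_j^{-1}.
$$

We also put

$$
\Pi_n=\prod_{j\le n}P_j,\qquad V_n=\frac{\Pi_nr_n^2}{a_n},\qquad E=\sum_{n=0}^N\Gamma_n\Pi_na_n .
$$

**Proposition.** *There are absolute constants $K,K_1>0$ and a nondecreasing function $C(\cdot)$ with the following property. Put $C_n=C(\Gamma_n)$. Assume (9) and*

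$$
C_n\,\kappa E\,\tau_n\le V_na_n^2\qquad(0\le n\le N). \tag{10}
$$

*Then (2) has a classical periodic solution with $|\theta-x|\le2$, and with $\theta=x$ and $\mathbf u=0$ for $20\le|y|\le30$, such that:*

*(i) $\epsilon_\theta=\kappa\,[K_1E+O(\Gamma_0)]$.*

*(ii) If $C_nr_n/\tau_n\le U'r_n^h$ for all $n\le N$, then $|\mathbf u|\le U'$, $|\Delta_r\mathbf u|\le3U'r^h$ and $|\nabla\mathbf u|\le U'r_N^{h-1}$.*

*(iii) Let $0<r\le1$, and let $n\le N$ be the largest index with $r\le r_n$. Then $|\Delta_r\theta|\le C_nra_n/r_n$. At every time, for every $p\ge1$ and for every isoline, $D_p(r,t)^{1/p}$ and $\mathcal N(r)$ agree within a factor $C_n$ with $V_n^{1/p}ra_n/r_n$ and $\Pi_nr_n/r$, respectively.*

In the proof, each cell folds the isolines and carries smaller cells on the folds. It stores their flux and passes it to its parent after they have died. A spline identity keeps the stored profile smooth, and one additional fold removes all remainders exactly.

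*Fixed functions.* Let $B$ be the 16-fold convolution of the indicator of $[-\frac12,\frac12]$. This B-spline is $C^{14}$, it is supported in $[-8,8]$, and its integer translates sum to one. For each integer $M$ it obeys the classical refinement equation

$$
B(c)=\sum_{|i|\le8(M-1)}w_i\,B(Mc-i),\qquad0\le w_i\le1. \tag{11}
$$

The $w_i$ are the coefficients of $M^{-15}z^{-8(M-1)}(1+z+\dots+z^{M-1})^{16}$, as a Fourier transform shows.

Put $W(c)=\sum_{|i|\le20}B(c-i)$ and $A=\sqrt W$. Then $W=1$ on $[-13,13]$, and $W$ is a multiple of $(28-|c|)^{15}$ near the ends of its support. Hence $A\in C^7$.

Choose three smooth cutoffs with values in $[0,1]$:

- $\chi(c)$ equals 1 on $[-10,10]$, is supported in $(-13,13)$, and has $|\chi'|\le\frac12$.
- $\omega_1(t)$ equals 1 on $[-\frac12,\frac32]$ and is supported in $(-\frac34,\frac74)$.
- $\omega(t)$ equals 1 on $[-\frac34,\frac74]$ and is supported in $(-1,2)$.

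Put $\bar\omega=\int\omega^2dt$. Let $\rho=-\dot\omega_1$ for $t>1$ and $\rho=0$ otherwise, so that $\int\rho\,dt=1$.

Finally, let $Z_0$ and $S_0$ be smooth odd functions supported in $(-1,1)$, with

$$
|Z_0|\le1,\qquad Z_0(v)=v\ \ (|v|\le\tfrac12),\qquad\int S_0'^2=1,\qquad\int S_0'^3>0 .
$$

*Profile of a cell.* In its own units, a cell of generation $n\ge1$ is the square $[-30,30]^2$. It is *alive* for $-1<t<2$ and carries a *mass* $s\in(0,1]$. The diffusivity in these units is $k_n=\kappa\tau_n/r_n^2$. We write $\ell,M,R,P$ for the parameters of generation $n+1$, and put $\lambda=1/(M\ell)\ge2K$ and $\mu=\sqrt{\lambda^2-1}$.

Before its children are inserted, the isolines of the cell are

$$
X=c+\omega_1(t)\chi(c)Z(y)-k_n\sum_{l=0}^2\phi_l(y)\,\partial_cY_l(c,t)+\omega(t)A(c)\,S\big(y-L(c,t)\big). \tag{12}
$$

The strips $-20+10l<y<-10+10l$, $l=0,1,2$, are called *lanes*. The three corrections in (12) have disjoint supports in $y$.

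- The *folds* $Z$ consist of $\lceil\lambda\rceil$ disjoint translates of $Z_0(\mu y)$ in the lower half of each lane.
- The *store* of lane $l$ uses a fixed smooth bump $\phi_l$ of integral one in the upper half of that lane.
- The *regulator* is $S(y)=\Gamma_n^{-1}S_0\big(\Gamma_n^3(y-15)\big)$.

The functions $Y_l$ and $L$ are defined below. Cells of generation $N$ have no children, and $Z=Y_l=L=0$ in them.

*Children.* While $\omega_1=1$, the fold centred at $y_0$ contains a *ramp* $|c|\le10$, $|y-y_0|\le1/(2\mu)$. On it $\theta=x-\mu(y-y_0)$ is steady and affine, with gradient of size $\lambda$.

A child of type $(i,j)$ is a square of side $60\ell$ in a ramp of lane $j \bmod 3$. It is centred on the isoline $c=i/M$ and has two sides parallel to it. Its level and time variables are $Mc-i$ and $Rt-j$. In its own rotated coordinates the ramp is again $\theta=x$, and we replace this by the child's profile.

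For each $0\le j<R$ and each $i$ in (11), insert children of total mass $sPw_i$, all but at most one of mass 1. Children are alive only while $-\frac14<t<\frac54$. Those alive simultaneously in one lane have the same $j$.

There is room to place these disjointly, one after another. For given $i$, the admissible centres in a lane form segments of total length at least $\lambda/2$. A square already placed interferes only if $|i-i'|\le60$, and then excludes a length of at most $120\ell$. The total excluded length is at most $121\cdot120\,(P+1)\ell$, which is less than $\lambda/2$ by (9).

At given $(c,t)$, the living children met by the isoline belong to at most $61\cdot3=183$ types. For a function $f$ in the units of a child we write

$$
f^{ij}(c,t)=M^{-1}f(Mc-i,Rt-j).
$$

This is how an excess flux transforms to the units of the parent.

*Stores.* Put $m_N=0$, and define

$$
m_n(c)=\frac PM\sum_iw_i\,\big(\bar\omega\,\Gamma_{n+1}W+m_{n+1}\big)(Mc-i),
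$$

$$
I_l=sP\sum_{j\equiv l\ (3)}\sum_iw_i\,\big(\Gamma_{n+1}\omega^2W+\rho\,m_{n+1}\big)^{ij},\qquad
Y_l=\omega_1(t)\int_{-1}^tI_l\,dt' .
$$

Since $\sum_l\int I_l\,dt=sm_n$, we have

$$
\sum_l\partial_tY_l=\sum_lI_l-s\rho\,m_n . \tag{13}
$$

By (11), $\sum_iw_iB(Mc-i-v)=B(c-v/M)$. Therefore $m_n$ is a positive combination of translates $B(c-v)$ with $|v|\le1$, however large $N$ is. Its total weight is

$$
e_n=\frac{41\,\bar\omega}{\Pi_na_n}\sum_{j=n+1}^N\Gamma_j\Pi_ja_j . \tag{14}
$$

Condition (10) gives $k_n(1+e_n)\le124/C_n$. By (9), all parameters that enter the cell are bounded in terms of $\Gamma_n$. The $C^8$ norm of $Y_l$ is thus at most $e_n$ times a function of $\Gamma_n$. For a large enough choice of $C(\cdot)$, the store terms in (12) have $C^7$ norm at most $\frac12$, and $k_n(1+e_n)\le1$. They are supported in $|c|\le9$.

*Regulator.* Let $G_n(c,t)$ be the excess flux of the regulator for $L=0$. Substitution gives

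$$
G_n=\Gamma_n^{-3}\int_{-1}^1\Big[\frac{1+\Gamma_n^4\omega^2WS_0'^2}{1+\omega A'S_0/\Gamma_n}-1\Big]dv=\Gamma_n\omega^2W+O(1).
$$

Let $F_{\rm lanes}$ be the excess flux of the folds and stores in (12). The remainder to be removed is

$$
\mathcal R=F_{\rm lanes}+\sum_{\rm children}\big(G_{n+1}-s'\Gamma_{n+1}\omega^2W\big)^{ij}, \tag{15}
$$

where $s'$ is the mass of the child. It is supported where $\omega=A=1$.

We have $F_{\rm lanes}=O(\lambda^2)$. A child of mass 1 contributes $O(1)$ to the sum, and at most 183 lighter children contribute at any $(c,t)$. Hence, with absolute constants,

$$
|\mathcal R|\le O(\lambda^2+P)+183\,\Gamma_{n+1}/M=O(\Gamma_n/K). \tag{16}
$$

Where $\omega=A=1$, translation invariance in $y$ shows that the flux of the regulator depends on $L$ only through $z=\Gamma_n^2L_c$. It equals

$$
\Phi(z)=\Gamma_n^{-3}\int_{-1}^1\Big[\frac{1+\Gamma_n^4S_0'^2}{1-zS_0'}-1\Big]dv .
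$$

As $\Gamma_n\to\infty$, $\Phi/\Gamma_n$ converges smoothly near $z=0$ to $\int S_0'^2/(1-zS_0')$. The derivative of this limit at zero is $\int S_0'^3>0$. For large $K$, (16) therefore allows us to solve

$$
\Phi(z)=\Phi(0)-\mathcal R \tag{17}
$$

for a small $z$ that depends smoothly on $\mathcal R$.

Put $L=\Gamma_n^{-2}\int_{-30}^cz\,dc'$, so that $|L|\le1$. Where $\mathcal R=0$ we have $L_c=0$, and the shift does not change the flux. The regulator thus has excess flux exactly $G_n-\mathcal R$ for all $(c,t)$.

The profile (12) now satisfies $X_c\ge\frac12$ and is bounded in $C^6$ in terms of $\Gamma_n$. It equals $c$ for $|y|\ge20$, for $|c|\ge28$, and near both ends of the cell's life. Inserting the children therefore preserves the regularity, the absence of critical points, and the property that each isoline is a single curve from bottom to top.

*Exact balance.* We claim that, with all descendants inserted, the increase of $\psi$ across a cell is $k_n\partial_c\mathcal O$, where

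$$
\mathcal O=G_n+s\rho\,m_n . \tag{18}
$$

For $n=N$ this follows from (8), because $\int S\,dy=0$. For $n<N$, the right side of (8) vanishes on the ramps while children are alive, so their increments simply add to that of (12). Since also $\int Z\,dy=0$, induction gives

$$
\mathcal O=(G_n-\mathcal R)+F_{\rm lanes}-\sum_l\partial_tY_l+\sum_{\rm children}\big(G_{n+1}+s'\rho\,m_{n+1}\big)^{ij}. \tag{19}
$$

By (15) the last sum is $\mathcal R-F_{\rm lanes}+\sum_lI_l$. Equation (13) then gives (18).

The excess flux of the complete field obeys the recursion (19) without the terms $\partial_tY_l$. It therefore has the same time integral as $\mathcal O$.

*The root.* Generation 0 is the whole periodic box. We use the same construction with $s=1$ and no stores, and with the four factors $\chi,A,\omega,\omega_1$ in its profile (12) replaced by 1. Children of total mass $P_1$ are inserted periodically for all $i,j\in\mathbb Z$, so that $w_i$ is replaced by 1. Because the translates of $B$ sum to one, each $I_l$ is now independent of $c$. The time average of $\sum_lI_l$ is $e_0$, as given by (14).

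To make $L$ periodic in $c$, add a function $g(t)$ to the right side of (17) so that $\int_0^{60}z\,dc=0$. By monotonicity and the implicit function theorem, $g$ exists, is as smooth as $\mathcal R$, and satisfies $|g|\le\sup|\mathcal R|$.

The balance for the root is then $\mathcal O=\Phi(0)+g+\sum_lI_l$, which does not depend on $c$. Hence $\psi$ vanishes again for $y\ge20$, and (7) yields an exact periodic solution of (2). By the coarea formula,

$$
\epsilon_\theta=\kappa\Big[1+\frac{\Phi(0)+\langle g\rangle+e_0}{60}\Big].
$$

This proves (i) with $K_1=41\bar\omega/60$. Inside any cell $\theta$ keeps the range of the affine function it replaced, so $|\theta-x|\le1+60a_1\le2$.

### D. Velocity, structure functions and isolines

In this subsection $C_n$ denotes bounds that depend only on $\Gamma_n$. We enlarge $C(\cdot)$ at the end to include them, which only strengthens (10).

*Velocity.* Consider a point in a chain of living cells $Q_0\supset\dots\supset Q_n$, outside the living children of $Q_n$. There $|\nabla^q\theta|\le C_na_nr_n^{-q}$ for derivatives of order $q=1,2$. Splitting the integral of (7) gives

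$$
\psi=\psi_n+\sum_{m<n}H_m(\theta,t).
$$

Here $H_m$ is accumulated between the entries of the isoline into $Q_m$ and into $Q_{m+1}$, and $\psi_n$ is accumulated inside $Q_n$.

In the units of $Q_n$, $\psi_n$ is an integral of (8) plus the increments (18) of the children already passed. The set of these children changes only where their increments vanish identically. Since $k_n(1+e_{n+1})\le1$, we obtain in physical units

$$
|\nabla^q\psi_n|\le C_nr_n^{2-q}/\tau_n .
$$

Now consider $H_m$. While $Q_{m+1}$ is alive, the folds of $Q_m$ are steady and $\partial_tY_l=I_l$. In each lane that the isoline has already traversed, the store cancels the term $I_l$ produced by the children. At the root, $\partial_cI_l=0$ has the same effect. What remains from these lanes are the terms in (15).

The lane of $Q_{m+1}$ contributes its folds up to the ramp, and the increments (18) of siblings with the same time variable as $Q_{m+1}$. Apart from the terms containing $\rho$, all these contributions are $\kappa$ times functions whose derivatives, in the units of $Q_m$, are bounded in terms of $\Gamma_m$.

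If $m\le n-2$, then $Q_{m+1}$ has a living child. Its time is then less than $\frac54$, so that $\rho=0$. Consequently

$$
|\partial_c^qH_m|\le C_n\kappa\,a_m^{-q}\quad(m\le n-2),\qquad
|\partial_c^qH_{n-1}|\le C_n\kappa(1+e_n)\,a_n^{-q}.
$$

We have $\sum_{m<n}a_n/a_m\le1$ and $\kappa(1+e_n)\le r_n^2/\tau_n$. The chain rule gives, at the point considered,

$$
|\mathbf u|\le C_nr_n/\tau_n,\qquad|\nabla\mathbf u|\le C_n/\tau_n . \tag{20}
$$

For (ii), join two points at distance $r\le1$ by a segment and choose $n$ as in (iii). Outside the living cells of generation $n+1$, (20) gives $|\nabla\mathbf u|\le U'r^{h-1}$. Inside them it gives $|\mathbf u|\le U'r^h$. Splitting the segment at its first and last contact with these cells yields $|\Delta_r\mathbf u|\le3U'r^h$. The remaining statements of (ii) follow directly from (20).

*Counting cells.* Fix a level $c$ and a time $t$. Give a cell $Q$ of generation $n\ge1$ the weight

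$$
\pi_Q=s_Q\,B(c_Q)\,\mathbf 1_{[0,1)}(t_Q)/\Pi_n, \tag{21}
$$

where $c_Q$ and $t_Q$ are the level and time in its units. By (11), the weights of the children sum to the weight of the parent. The weights in generation 1 sum to one, so this holds in every generation. The number $J_n$ of living cells of generation $n$ met by the isoline is therefore at least $\Pi_n$.

Summing the identity $\sum\pi_Q=1$ over the shifts $(c+ia_n,t+j\tau_n)$ with $|i|\le38$ and $|j|\le1$ shows that these cells have total mass at most $231\Pi_n$. Counting the lighter cells separately gives $J_n\le231\Pi_n+183J_{n-1}$. Since $P_n\ge366$,

$$
\Pi_n\le J_n\le462\,\Pi_n . \tag{22}
$$

Integrating (22) over $c$ shows that the living cells of generation $n$ occupy an area fraction $v_n(t)$ between $V_n$ and $462V_n$.

*Structure functions.* Let $n$ be as in (iii), and let $\theta_n$ be the field with all generations beyond $n$ omitted. Then $|\theta-\theta_n|\le60a_{n+1}\le C_nra_n/r_n$, with zero difference if $n=N$.

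Take a disc of radius $r$, and let $m$ be the largest generation up to $n$ whose living cells it meets. The oscillation of $\theta$ on the disc is at most $C_nra_m/r_m$. The centres of such discs occupy a fraction at most $2v_m$.

Conversely, in the margin $-30<y<-20$ of every living cell of generation $n$, the scalar is affine with slope $a_n/r_n$. Therefore

$$
C_n^{-p}\,v_n(t)\Big(\frac{ra_n}{r_n}\Big)^p\le D_p(r,t)\le C_n^p\sum_{m\le n}v_m(t)\Big(\frac{ra_m}{r_m}\Big)^p. \tag{23}
$$

The upper bound also holds for the mean $p$-th power of the oscillation. By (9), $V_m(a_m/r_m)^p=\Pi_mr_m(a_m/r_m)^{p-1}$ at least doubles with each generation. The last term thus controls the sum.

*Isolines.* By (22), an isoline of $\theta_n$ has length at most $C_n\sum_{m\le n}\Pi_mr_m\le2C_n\Pi_nr_n$. The isoline of $\theta$ lies within distance $85r$ of it. This gives the upper bound on $\mathcal N(r)$.

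The isoline also contains a straight segment of length $10r_n$ in each of at least $\Pi_n$ disjoint cells. A disc of radius $r$ meets only boundedly many of these cells. This gives the lower bound and completes the proof of the Proposition. ∎

## III. RESULTS

### A. Fractal dimension in the inertial range

The symbol $\asymp$ denotes two-sided bounds with constants independent of $\kappa$, $r$, $t$ and the level.

**Theorem 1.** *Let $0<h<1$, and let $\sigma,\gamma>0$ satisfy $2\sigma+\gamma\le1-h$. Put*

$$
\delta=2-\sigma-\gamma,\qquad\eta_\theta=\kappa^{1/(2-2\sigma-\gamma)}.
$$

*There is an $h$-family such that for $0<r\le1$, all $p\ge1$, all times and all isolines,*

$$
D_p(r,t)\asymp r^p(r+\eta_\theta)^{p\sigma+\gamma-p},\qquad
\mathcal N(r)\asymp r^{-1}(r+\eta_\theta)^{1-\delta},\qquad|\Delta_r\theta|\le Cr^\sigma. \tag{24}
$$

*As $\kappa\to0$, the velocity and the scalar converge uniformly, and $\epsilon_\theta$ has a positive limit. At every time, every isoline of the limiting scalar has positive and finite $\delta$-dimensional Hausdorff measure per period. The same holds for its graph in dimension $\delta+1$.*

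*Proof. Parameters.* Take $\ell_n=\ell$ small, $P_n=\ell^{-\delta}$ and $\Gamma_n=K\ell^{-2}$. Define successively

$$
M_n=\lceil a_{n-1}r_n^{-\sigma}\rceil,\qquad R_n=\lceil\tau_{n-1}r_n^{h-1}\rceil .
$$

Then $a_n$ and $\tau_n$ agree with $r_n^\sigma$ and $r_n^{1-h}$ within a factor 2. Conditions (9) hold for small $\ell$, because $\sigma>0$, $\gamma>0$ and $\sigma+\gamma<1$. Moreover,

$$
V_n\asymp r_n^\gamma,\qquad E\asymp r_N^{2\sigma+\gamma-2},\qquad\frac{\tau_n}{V_na_n^2}\asymp r_n^{1-h-2\sigma-\gamma}. \tag{25}
$$

Thus (10) holds whenever $\kappa E\le\varepsilon_0$, a small constant. Take the largest such $N$. Then $r_N\asymp\eta_\theta\ge\eta$.

*Tuning.* We can arrange that $\kappa E=\varepsilon_0$ exactly. The last term of $E$ is at least $E/2$, and one more generation would multiply $E$ by at most $3P_{N+1}$. Multiply each $\Gamma_n$ by $\max(1,\beta2^{n-N})$. By continuity, some $\beta\in[1,6P_{N+1}]$ gives equality, and (9) is preserved. The new $\Gamma_n$ have a bound independent of $\varepsilon_0$ and $\kappa$, and we choose $\varepsilon_0$ according to that bound.

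The Proposition now gives (24), the positive limit of $\epsilon_\theta$, and all of (3) except the lower bound on the velocity increments.

*Velocity structure function.* In the unused strip $20<y<25$ insert the exact solution $\theta=x-T$, $\mathbf u=(T_t-\kappa T_{yy},0)$, where

$$
T=\varphi(y)\sum_{1\le2^j\le1/\eta}2^{-j}\cos(2^jy)\sin(\Omega_jt).
$$

Here $\varphi$ is a smooth cutoff equal to 1 on $[21,24]$, and the $\Omega_j\asymp2^{j(1-h)}$ are distinct rational multiples of $2\pi$. The $j$-th velocity mode has size $O(2^{-jh})$, so the upper bounds in (3) persist.

For $\eta\le r\le1$ choose $j$ with $r\le2^{-j}<2r$. Projecting $\Delta_r\mathbf u$ onto $\cos\Omega_jt$ gives $\langle|\Delta_r\mathbf u|\rangle\ge r^h/C$. Since $|\Delta_rT|\le Cr\ln\big(4/(r+\eta)\big)$, the strip does not affect (24) or the limit of $\epsilon_\theta$.

*The limit.* The positions and masses of the cells do not depend on $\kappa$. The $j$-th term of (14) belongs to translates of $B$ by at most $20a_j/a_n$. Since $\kappa E=\varepsilon_0$, it follows for fixed $n$ that $k_n\to0$ and

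$$
k_nm_n\to\frac{41\bar\omega\,\varepsilon_0\,\tau_n}{V_na_n^2}\,B\quad\text{in }C^{14}.
$$

Hence every profile (12) converges, and so does the velocity outside the living cells of generation $n+1$. Inside those cells $|\mathbf u|\le Cr_{n+1}^h$ and $|\theta-\theta_n|\le60a_{n+1}$. The shear converges as well. This proves uniform convergence. The covering and oscillation bounds of Sec. II D apply to the limit with $N=\infty$, and they show that both Hausdorff measures are finite.

The weights (21) define a probability measure on infinite chains of nested cells. Each such chain shrinks to a point of the limiting isoline. A disc of radius $r_n$ meets boundedly many living cells of generation $n$, so it has measure at most $C/\Pi_n=Cr_n^\delta$. The mass distribution principle shows that the isoline has positive $\delta$-dimensional measure.

Eilenberg's inequality [25] bounds the integral of these measures over $c$ by a constant times the $(\delta+1)$-dimensional measure of the graph. The latter is therefore positive too. ∎

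On the line $2\sigma+\gamma=1-h$ we have $\eta_\theta=\eta$, $D_2\asymp r^{1-h}$ on $[\eta,1]$, and

$$
\delta=1+h+\sigma,\qquad0<\sigma<(1-h)/2 .
$$

This is equality in the lower bound of [6], and it covers the interior of (6). For $\sigma+\gamma<(1-h)/2$ we obtain every dimension in $\big((3+h)/2,\,2\big)$, on a range of scales whose extent diverges as $\kappa\to0$.

### B. Extension to all scaling exponents

**Theorem 2.** *Let $0<h<1$. A function $\zeta_p$, $p\ge1$, gives the exponents of some $h$-family if and only if it satisfies (5).*

*Proof.* Necessity was shown in Sec. II A. For the converse we follow the multifractal picture [26] and write $\zeta_p$ as an infimum of straight lines. By (5), every supporting line $p\sigma+\gamma$ at a point $p>1$ has $0\le\sigma\le1-h$ and $\gamma\ge0$. Also $\zeta_p\le(1-h)p$.

*Step 1: the dissipating part.* Take a supporting line at $p=2$, so that $2\sigma+\gamma=1-h$. We first find an $h$-family, trivial in $25<y<30$, such that

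$$
D_p(r)\le C_{p,\varepsilon}\,r^{p\sigma+\gamma-\varepsilon}\qquad(0<r\le1). \tag{26}
$$

If $\sigma,\gamma>0$, Theorem 1 provides it.

Otherwise choose $(h_q,\sigma_q,\gamma_q)\to(h,\sigma,\gamma)$ with

$$
\sigma_q,\gamma_q>0,\qquad2\sigma_q+\gamma_q<1-h_q<1-h .
$$

For each $q$ take $\ell$ so small that $M=\ell^{-\sigma_q}$, $R=\ell^{h_q-1}$ and $P=\ell^{\sigma_q+\gamma_q-2}$ satisfy (9). A slight change of the exponents makes $M$ and $R$ integers. Use these parameters throughout the $q$-th of a sequence of blocks of generations. Keep $\Gamma_n$ constant within a block, except that near its end it doubles at each step until it is large enough for the next block. Choose $N$ and tune $\kappa E=\varepsilon_0$ as before.

For long blocks, the tuned values of $\Gamma_n$ in block $q$ are bounded in terms of the first $q+2$ parameter sets. Thus $C_n\le C^{(q)}$ in that block, with $C^{(q)}$ independent of the block lengths.

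The two ratios $r_n^{1-h}/\tau_n$ and $\tau_n/(V_na_n^2)$ start at 1 and decrease geometrically in every block. Make block $q$ so long that at its end both ratios, and also $r_n^{1/q}$, are below $1/C^{(q+1)}$. With $\varepsilon_0=1/C^{(1)}$, condition (10) and the hypothesis of (ii) then hold uniformly. The inequality $k_N\le1$ gives $r_N\ge\eta$.

Finally, $a_n=r_n^{\sigma+o(1)}$, $V_n=r_n^{\gamma+o(1)}$ and $C_n=r_n^{-o(1)}$. Part (iii) gives (26). Adding the shear strip completes this step.

*Step 2: one further line.* Take supporting lines at all rational $p>1$ and add $(p+1)/j$ to each, for all integers $j>1/h$. This gives countably many lines with

$$
0<\sigma_q<1,\qquad\gamma_q>0,\qquad\zeta_p=\inf_q\,(p\sigma_q+\gamma_q)\quad(p\ge1).
$$

Fix $q$. Choose $0<\gamma'\le\gamma_q$ with $\sigma_q+\gamma'<1$ and $2\sigma_q+\gamma'\ge1-h$. One can take $\gamma'=1-h-2\sigma_q$ if this is positive, and any small $\gamma'$ otherwise. Use the untuned parameters from the proof of Theorem 1 with $(\sigma_q,\gamma')$. By (25), condition (10) holds with $r_N\asymp\eta$, and $\kappa E$ is bounded.

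We now make the deep generations rare. The children of the root with different time indices $j$ may have different depths between 1 and $N$. Indeed, the remainder (15) of the root does not depend on these depths, and each $I_l$ remains independent of $c$. The construction and the bounds (20) and (23) are therefore unchanged, and the dissipation stays bounded.

For $2\le n\le N$, let index $j$ reach generation $n$ exactly when $j$ is divisible by the least power of two that is at least $r_n^{\gamma'-\gamma_q}$. The time average of $v_n$ is then comparable to $r_n^{\gamma_q}$. Averaging (23) in time gives

$$
D_p(r)\ge C_{p,q}^{-1}\,r^{p\sigma_q+\gamma_q} \tag{27}
$$

for $r$ between any fixed multiple of $\eta$ and 1. For all $r\le1$ it also gives

$$
D_p(r)\le C_q^p\sum_{m\le n}r^p\,r_m^{\zeta_p-p}\le (C_q')^p\,r^{\zeta_p}. \tag{28}
$$

The sum is geometric because $p-\zeta_p\ge h$. The constant $C_q'$ does not depend on $p$.

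*Step 3: superposition.* Rescale the $q$-th solution to

$$
\theta^{(q)}=b_q\,\theta(\mathbf x/b_q,t/T_q),\qquad\mathbf u^{(q)}=(b_q/T_q)\,\mathbf u(\mathbf x/b_q,t/T_q),
$$

where $1/b_q$ and $T_q$ are integers. This solves (2) if the original diffusivity is $\kappa T_q/b_q^2$. Place one period in $y$ of it, a strip of height $60b_q$, in $25<y<30$. Use disjoint strips for different $q$.

Include strip $q$ only when $\kappa\le1/q$ and $\kappa T_q/b_q^2$ is small enough for Step 2. For each $\kappa$ there are finitely many strips. Their time periods are rational, and each has $\theta=x$ and $\mathbf u=0$ near its edges. Together with Step 1 they form an exact periodic solution.

Extend $\theta^{(q)}-x$ by zero outside its strip. We use (28) for $r\le b_q$ and $|\theta^{(q)}-x|\le2b_q$ for larger $r$. This gives

$$
\big\langle|\Delta_r(\theta^{(q)}-x)|^p\big\rangle^{1/p}\le C_q''\,b_q\,(r/b_q)^{\zeta_p/p}\le C_q''\,b_q^h\,r^{\zeta_p/p}.
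$$

Choose $b_q$ so small that the strips fit and $C_q''b_q^h\le2^{-q}$. Minkowski's inequality and (26) then give the upper bound in (4).

The upper bounds in (3) for the velocity and the dissipation of strip $q$ carry a factor $1/T_q$. For large $T_q$ their constants are summable, so the solutions form an $h$-family.

For the lower bound, fix $p$ and $\varepsilon$, and choose $q$ with $p\sigma_q+\gamma_q\le\zeta_p+\varepsilon$. If strip $q$ is present and $\eta\le r\le b_q$, then (27) applies. In the remaining cases $r$ is bounded below by a constant that depends only on $q$. There the mean gradient and Jensen's inequality give $D_p(r)\ge(2r/\pi)^p$, which suffices. ∎

## IV. DISCUSSION

For Kolmogorov scaling, $h=1/3$, the results are as follows.

1. If the scalar scales down to the Corrsin length, the possible values of $2-\zeta_1$ are exactly $[4/3,5/3]$. The value $5/3$ of [4] is the upper end of this interval. By (5), it occurs precisely when $\zeta_p=p/3$ on $1\le p\le2$.

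2. Every $\delta\in(4/3,2)$ is the Hausdorff dimension of all isolines of some limiting scalar at all times. In these examples the relations assumed in [4] between $\zeta_1$, the isoline dimension and the graph dimension hold exactly.

3. Inequality (1), read as a bound on the isoline dimension, does not follow from the velocity structure function. The examples with $\delta>5/3$ violate it over arbitrarily many decades. The area bound behind (1) does not control logarithmic derivatives. What survives is (6), which needs scaling down to $\eta$.

4. Within the class (3), no relation among the exponents holds beyond (5). In particular, exponents that saturate at high order, as seen in simulations [27], are attainable.

As $h\to1$ the interval (6) shrinks to the value 2 that [4] finds for most of the enstrophy range. As $h\to0$ it tends to $[1,3/2]$. This contains the dimensions between 1.3 and 1.5 measured by Cardoso *et al.* [28] in a flow with a flat velocity structure function. Adding a coordinate on which nothing depends gives isosurfaces of every dimension between the values $7/3$ and $8/3$ discussed in three dimensions [1,5,29].

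The flows are kinematic, and they are adapted to the direction of the mean gradient. They depend on $\kappa$, although in Theorem 1 they converge as $\kappa\to0$. The constructions [11–15] work with one fixed velocity field, and in that respect they are stronger. In Theorem 1 the eddies that carry the flux fill only a fraction $r^\gamma$ of the area, and the lower bound on the velocity structure function comes from a separate shear. The case $h=1$ and the Batchelor range at large $Pr$ are not covered.

Which dimension a real inverse cascade selects remains open. By Theorem 2, any derivation of it must use more about the flow than the properties (3).
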